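# Simultaneous quantum-classical communications without a bit-error penalty, and the capacity region at low loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simultaneous quantum-classical communication (SQCC) carries classical data and a continuous-variable quantum key distribution (CV-QKD) signal on the same optical pulses. In existing protocols, errors in the classical decisions lower the secret-key rate. We show that this loss is avoidable. We give a protocol with unchanged optics whose composable key length, against general attacks, does not depend on the classical constellation or its bit-error rate. It neither corrects nor discloses the data, and its asymptotic rate is that of stand-alone heterodyne CV-QKD. We then determine the trade-off that remains when the transmitter, receiver and two-way key distillation are arbitrary. For a pure-loss channel with transmissivity $T\ge1/2$ and $N$ photons per pulse, the capacity region for data rate $C$ and key rate $K$ is

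$$C\le g(TN)-g(Tx),\qquad K\le g(x)-g((1-T)x),\qquad 0\le x\le N,$$

where $g$ is the entropy of a thermal state. The converse combines a new bound on distillable key with the entropy photon-number inequality. For $T<1/2$ the same region is achievable, but we do not prove it optimal.

## I. Introduction

Gaussian-modulated CV-QKD [1,2] uses the same transmitters and coherent receivers as classical optical communication. SQCC, introduced by Qi [3] and developed with Lim [4], exploits this by adding a large, data-dependent displacement to each quantum symbol. The receiver decides which classical symbol was sent, subtracts it, and distils a key from the remainder.

A wrong decision causes the wrong displacement to be subtracted. Refs. [3,4] treat this as excess noise. Zaunders, Wang, Malaney, Aguinaldo and Ralph [5] computed the exact second moments of the re-displaced data and introduced a renormalisation that improves the key rate. They also evaluated a finite-key bound for collective attacks. Erkılıç et al. [6] added a Gaussian post-selection that tunes the modulation variance after transmission. A penalty nevertheless remains, and the stand-alone rate is approached only at bit-error rates of about $10^{-6}$ [7].

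The ultimate limit of SQCC has also been open. On a pure-loss channel, the capacity for data alone is $g(TN)$ [8]. The two-way capacity for key alone is $-\log_2(1-T)$ without an energy constraint [9], and was recently shown to be $g(N)-g((1-T)N)$ with one [10,11]. Wilde, Hayden and Guha [12] studied the trade-off between data and key without free public discussion, in which case no key is available at $T\le1/2$. These results do not determine the trade-off when the key is distilled by public discussion, as it is in QKD.

In this work, we address both questions. First, we remove the bit-error penalty (Theorem 1). Under reverse reconciliation Bob does not need to subtract the displacement, because Alice knows it and can subtract it from his syndrome. Second, we determine the capacity region for $T\ge1/2$, both for arbitrary receivers and for the heterodyne receiver of Ref. [5] (Theorem 2).

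Section II describes the protocol and its security model. Section III gives the finite-key and asymptotic rates, followed by the capacity region and its converse. Section IV discusses the scope of the results, and Appendices A–D contain the remaining proofs.

## II. Protocol description and security analysis

In this section, we specify the protocol and then relate any attack on it to an attack on stand-alone CV-QKD.

### A. The protocol in the prepare-and-measure picture

We use units in which heterodyne detection of $|\alpha\rangle$ has mean $\alpha$ and complex variance 1, and we identify $\mathbb C^n$ with $\mathbb R^{2n}$. The data are encoded in an arbitrary sequence $d\in\mathbb C^n$, for example by quadrature phase-shift keying (QPSK).

Before the block, Alice fixes an estimate $\tau$ of the amplitude gain of the channel. The parties fix a step $\Delta>0$, a positive integer $r$, and a parity-check map $H$. This is an additive map from $\mathbb Z^{2n}$ to an abelian group with $2^{\ell_{\rm EC}}$ elements. The test region $\mathcal A$ and the thresholds $B_\pm$ are specified in Sec. II B.

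1. Alice draws independent complex Gaussian amplitudes $\alpha_j$ of variance $(V-1)/2$ and sends the states $|\alpha_j+d_j\rangle$.

2. Bob heterodynes and obtains $y\in\mathbb C^n$. He demodulates the data from $y$ as usual. His decisions play no further role.

3. Bob draws $u$ uniformly from $[0,\Delta)^{2n}$ and $h$ uniformly from $\{1,\dots,2^r\}^{2n}$. He computes $w=\lfloor(y+u)/\Delta\rfloor\in\mathbb Z^{2n}$ and announces $u$, $h$, the syndrome $Hw$, and the integer $h\cdot w$.

4. Alice writes $\tau d+u=\Delta k+u^0$ with $k\in\mathbb Z^{2n}$ and $u^0\in[0,\Delta)^{2n}$. With $y^0=y-\tau d$, we then have
$$w=w^0+k,\qquad w^0=\lfloor(y^0+u^0)/\Delta\rfloor.\tag{1}$$
From $\alpha$, $u^0$ and $Hw^0=Hw-Hk$, she decodes an estimate $\hat w^0$.

5. Alice accepts if two conditions hold. First, $h\cdot(\hat w^0+k)=h\cdot w$. Second, every $y'$ in the cell $\lfloor(y'+u^0)/\Delta\rfloor=\hat w^0$ satisfies $(\alpha,y')\in\mathcal A$ and $\|y'\|^2\ge nB_-$. She announces only whether she accepts.

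6. On acceptance, Bob reduces $w$, and Alice reduces $\hat w^0+k$, modulo a fixed integer $q>2\sqrt{nB_+}/\Delta+2$. They apply a public two-universal hash with an $\ell$-bit output.

The optics and the classical bit-error rate are those of Ref. [5]. Bob's key processing uses no knowledge of the constellation or the channel gain. Dithered quantisation and linear syndromes are standard tools for Gaussian sources [13]. Their purpose here is to make Eq. (1) exact.

### B. Security analysis

Eve controls the channel, may attack all $n$ pulses jointly, and knows $d$ before she acts. Bob's outcomes, and hence the positions of his decision errors, stay in his laboratory, as in Ref. [5]. A key is *$\epsilon$-secure* if the accepted, unnormalised output is within trace distance $\epsilon$ of a shared uniform key that is independent of Eve and the transcript.

Fix $d$ and an attack. Consider a stand-alone protocol in which Eve displaces the incoming modes by $d$, applies this attack, and displaces the outgoing modes by $-\tau d$. Its heterodyne outcome is exactly $y^0$. Thus $(\alpha,y^0,E)$, where $E$ is Eve's system, is always a possible output of stand-alone CV-QKD. This observation goes back to Qi [3]. By itself, it would require Bob to learn $d$ in order to form $y^0$. Equation (1) removes that requirement.

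For the stand-alone protocol we use a result of Leverrier [14, Proposition 5.1], with $n$ a multiple of four and parameters admissible in the sense of that work. Let $\mathcal A$ be the region defined in its Eq. (3.4). It imposes upper thresholds on $\|\alpha\|^2$ and on a quadratic noise score, together with $\|y^0\|^2\le nB_+$. Let $\rho^{\mathcal A}$ be the output restricted to $\mathcal A$. For every joint attack there is a subnormalised state $\tilde\rho_{\alpha y^0E}$ with

$$\|\rho^{\mathcal A}-\tilde\rho\|_1\le\epsilon_{\rm red},\qquad
\tilde\rho_{y^0E}\le2^{n\bar\chi+\Delta_{\rm fin}}\int\gamma_{s_\Lambda}\otimes\sigma_\Lambda\,d\nu(\Lambda).\tag{2}$$

Here $\nu$ is a probability measure, the $\sigma_\Lambda$ are subnormalised states of $E$, and $\gamma_s(y)=(\pi s)^{-n}e^{-\|y\|^2/s}$. The quantities $\bar\chi$, $\Delta_{\rm fin}$ and $\epsilon_{\rm red}$ are explicit [14, Eqs. (3.11) and (4.2)]. For large blocks, $\Delta_{\rm fin}=O(\sqrt{n\log n})$, and $\bar\chi$ tends to the Gaussian Holevo information at the operating point.

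## III. Results

We first give the key length of this protocol and compare its rate with that of Ref. [5]. We then allow arbitrary protocols. Logarithms are in base 2 unless written $\ln$, and

$$g(x)=(x+1)\log(x+1)-x\log x,\qquad g'(x)=\log(1+1/x).$$

### A. Finite-key regime

Let $\mathcal E(T,\xi)$ be the Gaussian channel with transmissivity $T$ and input-referred excess noise $\xi$.

**Theorem 1.** *Put $\ell_{\rm tag}=\log[1+2^{r+1}n(2+\sqrt{2B_+}/\Delta)]$, let $0<\epsilon_{\rm PA}<1$, and suppose that*

$$\ell\le n\log\frac{\pi eB_-}{\Delta^2}-n\bar\chi-\Delta_{\rm fin}-\ell_{\rm EC}-\ell_{\rm tag}-2\log\frac1{\epsilon_{\rm PA}}.\tag{3}$$

*For every $d$, every $\tau$ and every joint attack, the key is $(\epsilon_{\rm red}+2^{-r}+\epsilon_{\rm PA}/2)$-secure. On $\mathcal E(T,\xi)$ with $\tau=\sqrt T$, the abort probability for every $d$ equals that for $d=0$.*

The proof is in Appendix A. The key length, the security parameter and the abort probability are therefore all independent of the classical signal. An inaccurate $\tau$ can cause an abort, but cannot compromise the key.

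### B. Asymptotic regime

On $\mathcal E(T,\xi)$, the stand-alone covariance matrix has entries $a=V$, $b=T(V+\xi-1)+1$ and $c=\sqrt{T(V^2-1)}$. Write $G(\lambda)=g((\lambda-1)/2)$ and $\lambda_\pm=\frac12[\sqrt{(a+b)^2-4c^2}\pm(a-b)]$. The usual rate is $K(a,b,c)=\beta I-\chi$, where

$$I=\log\frac{a+1}{a+1-c^2/(b+1)},\qquad
\chi=G(\lambda_+)+G(\lambda_-)-G\Big(a-\frac{c^2}{b+1}\Big).\tag{4}$$

The reconciliation efficiency $\beta$ is defined by

$$\ell_{\rm EC}/n=\log\frac{\pi e(b+1)}{2\Delta^2}-\beta I.$$

Linear codes attain the Slepian–Wolf limit [15], so every $\beta<1$ is possible for small $\Delta$ and large $n$. Let $n\to\infty$ and then $\Delta\to0$, with the thresholds approaching their expected values. Then $B_-\to(b+1)/2$, and Eq. (3) gives

$$K^\infty=K(a,b,c)\quad\text{at every classical bit-error rate}.\tag{5}$$

The classical signal cannot improve on the stand-alone protocol either. On the Gaussian channel, an Eve who knows $d$ can undo its effect on her own output, which leaves the stand-alone joint state.

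By comparison, the renormalised rate of Ref. [5, Appendix B] is $K(a,b,\varrho c)$. For a QPSK bit-error rate $\mathcal W$, let $\zeta$ be the point at which the standard normal upper tail equals $\mathcal W$, and let $\varphi$ be the standard normal density. The moments computed in Ref. [5] give

$$\varrho^{-2}-1=\frac{4\zeta^2\,[\mathcal W(1-\mathcal W)-\varphi(\zeta)^2]}{[1-2\zeta\varphi(\zeta)]^2}.\tag{6}$$

**Proposition 1.** *For $V>1$, $T>0$, $\beta>0$ and $0<\mathcal W<1/2$, we have $\varrho<1$ and $K(a,b,c)>K(a,b,\varrho c)$.*

Equation (6) and Proposition 1 are proved in Appendix B. The comparison holds at each $V$, so optimising $V$ cannot reverse it.

The difference is substantial. Replacing $c$ by $\varrho c$ is equivalent to lowering the transmissivity to $\varrho^2T$ and raising the excess noise to $\xi+(\varrho^{-2}-1)(V-1+\xi)$. Evaluating these formulas at $V=5$ and $\xi=0.05$ gives:

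| $\mathcal W$ | $\varrho^{-2}-1$ | Effective excess noise, Ref. [5] | Excess noise, this work |
|---|---|---|---|
| $10^{-2}$ | 0.26 | 1.10 | 0.05 |
| $10^{-3}$ | 0.039 | 0.21 | 0.05 |
| $10^{-4}$ | 0.0056 | 0.073 | 0.05 |

With these values, $T=0.1$ and $\beta=0.95$, Eq. (5) gives about $0.018$ bits per pulse at every $\mathcal W$. The renormalised expression is negative at $\mathcal W=10^{-3}$.

### C. Capacity region

Although classical errors cost no key, the quantum signal still acts as noise on the data. To find the best possible trade-off, we consider the pure-loss channel

$$|z\rangle\mapsto|\sqrt Tz\rangle_B\,|\sqrt{1-T}z\rangle_E,\qquad0<T<1.$$

A code of length $n$ with error $\epsilon$ has three stages.

1. Given a uniform message $m$ of $nC$ bits, Alice prepares any state of $n$ modes and a quantum memory $R$, and sends the modes. Their mean photon number, averaged over $m$, is at most $nN$. We include a purification in $R$.

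2. Bob applies any quantum instrument and outputs the message, with error probability at most $\epsilon$.

3. The parties use local operations and two-way public discussion to produce an $\epsilon$-secure key of $nK$ bits. Eve holds the environment modes, the transcript and $m$.

A pair $(C,K)$ is *achievable* if it is approached by codes with $n\to\infty$ and $\epsilon\to0$.

**Theorem 2.** *Every nonnegative pair satisfying*

$$C\le g(TN)-g(Tx),\qquad K\le f(x):=g(x)-g((1-T)x)\tag{7}$$

*for some $x\in[0,N]$ is achievable. If $T\ge1/2$, no other pair is achievable.*

*If Bob must begin by heterodyning every mode, both statements hold with the first inequality replaced by*

$$C\le\log\frac{1+TN}{1+Tx}.\tag{8}$$

The endpoints of Eq. (7) are the capacities found in Refs. [8] and [10,11]. The key costs a number of data bits that does not grow with $N$. For example, take $T=1/2$, $x=2\le N$ and a heterodyne receiver. Giving up one data bit per pulse then yields $f(2)\approx0.75$ secret bits. Equation (4) gives about $0.56$ bits in the limit $V\to\infty$, even with $\xi=0$ and $\beta=1$.

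*Proof of achievability.* We combine the superposition coding of Ref. [12] with reverse reconciliation. Alice prepares two-mode squeezed vacua with $x$ photons per arm. She displaces the outgoing arms by a codeword from a Gaussian codebook of variance $N-x$.

Bob sees displaced thermal states with Holevo information $g(TN)-g(Tx)$, and can decode at any lower rate [16]. By the gentle measurement lemma [17], decoding changes the global state by a vanishing amount. Bob then undoes the displacement. Up to a displacement of $E$ determined by $m$, the parties now share copies of a squeezed vacuum sent through the channel. Reverse reconciliation yields $S(R)-S(E)=f(x)$ secret bits per pulse [18,19].

With heterodyne detection, the data see additive Gaussian noise of variance $1+Tx$, which gives Eq. (8). Bob decodes and subtracts the codeword. Conditioned on his outcome, $RE$ is pure. The Devetak–Winter rate [18], with Alice measuring her memories collectively, is therefore again $I(y;R)-I(y;E)=S(R)-S(E)$. ∎

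### D. Converse

A high data rate limits the *entropy* of Bob's state given the message. It need not limit its energy or covariance, since that state could itself be a sparse mixture of bright pulses. The energy-constrained bounds [10,11] and Gaussian optimality at fixed covariance [20] therefore do not suffice. We need a bound on the key in terms of entropy.

For $x>0$ and $0<\theta<1$, define

$$\mu_\theta=\frac{g'(x)}{g'(\theta x)},\qquad\mu_B=\mu_T,\qquad\mu_E=\mu_{1-T}.$$

Since $g'(y)$ decreases and $yg'(y)$ increases with $y$, we have $\theta<\mu_\theta<1$.

**Proposition 2.** *Let $n$ modes of finite mean energy, purified by Alice's memory, be sent through a pure-loss channel with any $0<T<1$. Let $ns_B$ and $ns_E$ be the entropies of Bob's and Eve's outputs. If local operations and two-way public discussion produce an $\epsilon$-secure key of $\ell$ bits, then for every $x>0$,*

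$$\frac{(1-2\epsilon)\ell-1}{n}\le f(x)+\mu_B[s_B-g(Tx)]-(1-\mu_E)[s_E-g((1-T)x)].\tag{9}$$

We prove this in Appendices C and D. We also use two known inequalities for an $n$-mode state $\rho$ of finite mean energy and entropy $ns$.

* The entropy photon-number inequality, conjectured in Ref. [21] and proved in Ref. [22], implies that pure loss with transmissivity $\kappa$ leaves $\rho$ with entropy at least $n\,g(\kappa g^{-1}(s))$.
* The heterodyne outcome of $\rho$ has differential entropy at least $n\log[e(1+g^{-1}(s))]$ with respect to $d^{2n}y/\pi^n$. This bound is increasing and convex in $s$ [23].

*Proof of the converse in Theorem 2.* For each fixed $m$, stages 2 and 3 form a key-distillation protocol of the kind covered by Proposition 2. Equation (9) is affine in $\epsilon$, $s_B$ and $s_E$, so it also holds for their averages over $m$. We use these averages below.

Let $T\ge1/2$ and $\kappa=(1-T)/T$. Eve's state is obtained from Bob's by pure loss with transmissivity $\kappa$. The function $s\mapsto g(\kappa g^{-1}(s))$ is convex. Indeed, its slope at $s=g(y)$ is $\kappa g'(\kappa y)/g'(y)$. The logarithmic derivative of this slope with respect to $\ln y$ is

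$$\frac1{(y+1)\ln(1+1/y)}-\frac1{(\kappa y+1)\ln(1+1/(\kappa y))}\ge0,$$

because $(y+1)\ln(1+1/y)$ is decreasing. We apply the entropy photon-number inequality for each $m$, take the tangent at $g(Tx)$, and average. This gives

$$s_E-g((1-T)x)\ge\kappa\frac{\mu_B}{\mu_E}\,[s_B-g(Tx)].$$

Substituting in Eq. (9),

$$(1-2\epsilon)K-\frac1n\le f(x)+\mu\,[s_B-g(Tx)],\qquad
\mu=\mu_B\Big(1-\kappa\frac{1-\mu_E}{\mu_E}\Big).\tag{10}$$

The coefficient $\mu$ is positive, since $\mu_E>1-T=\kappa/(1+\kappa)$.

It remains to bound $s_B$. Bob's average state has entropy at most $ng(TN)$, so the Holevo bound and Fano's inequality give

$$(1-\epsilon)C-1/n\le g(TN)-s_B.$$

For a heterodyne receiver, the outcome has differential entropy at most $n\log[e(1+TN)]$. The second inequality quoted above and Jensen's inequality then give

$$(1-\epsilon)C-\frac1n\le\log\frac{1+TN}{1+g^{-1}(s_B)}.$$

In either case there is an $x_0\in[0,N]$ at which the relevant bound on $C$, Eq. (7) or (8), is an equality, and $\limsup_n s_B\le g(Tx_0)$.

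If $x_0>0$, Eq. (10) at $x=x_0$ gives $K\le f(x_0)$. If $x_0=0$, it gives $K\le f(x)$ for every $x>0$, and hence $K=0$. ∎

## IV. Discussion

We have separated two effects that couple the classical and quantum signals in SQCC. The first, caused by classical decision errors, comes from the post-processing and can be removed exactly, at finite block length and against general attacks. The second is the noise that the quantum signal adds to the data. Theorem 2 determines its unavoidable cost for $T\ge1/2$, where displaced two-mode squeezed states are optimal among all transmitters.

For arbitrary receivers, the same region governs the co-transmission of data and entanglement, the task considered in Ref. [7]. Reverse hashing yields entangled pairs at rate $f(x)$ [19], and entangled pairs yield key.

Several limitations remain. Theorem 1 does not remove physical noise that grows with the classical power, such as phase noise, and we have not constructed efficient decoders for its reconciliation step. Theorem 2 concerns pure loss without feedback during transmission, and its achievability proof requires a quantum memory at Alice. For $T>1/2$, its converse relies on the recent preprint [22]. For $T<1/2$, Proposition 2 still holds, but the entropy photon-number inequality bounds $s_E$ from above, which is the wrong direction. We leave the optimality of Eq. (7) in that range open.

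## Appendix A: Proof of Theorem 1

Fix $d$ and $u$, and give both to Eve, who then knows $k$ and $u^0$. A bound that holds for all such values also holds on average. By Sec. II B, Eq. (2) applies to $(\alpha,y^0,E)$.

*Correctness.* The estimate $\hat w^0$ is independent of $h$. If $\hat w^0\ne w^0$, fix all entries of $h$ except one at which the two vectors differ. At most one value of that entry gives $h\cdot\hat w^0=h\cdot w^0$. Alice therefore accepts a wrong estimate with probability at most $2^{-r}$.

*Secrecy.* Let "ok" be the event that Alice accepts and $\hat w^0=w^0$. On this event $y^0$ lies in the tested cell, so $(\alpha,y^0)\in\mathcal A$. The ok part of the output is thus obtained by processing $\rho^{\mathcal A}$. We apply the same processing to $\tilde\rho$.

On ok, $w^0$ belongs to the finite set $\mathcal S$ of labels whose cells lie in the shell $nB_-\le\|y'\|^2\le nB_+$. For any such cell and every $s>0$,

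$$\int_{\rm cell}\gamma_s\le\Delta^{2n}(\pi s)^{-n}e^{-nB_-/s}\le\Delta^{2n}(\pi eB_-)^{-n},$$

because the middle expression is largest at $s=B_-$. Restricting to the classical event ok can only decrease the operator on $w^0E$. Equation (2) therefore gives

$$\tilde\rho^{\rm ok}_{w^0E}\le2^{-h_0}\,\mathbb I_{\mathcal S}\otimes\int\sigma_\Lambda\,d\nu(\Lambda),\qquad
h_0=n\log\frac{\pi eB_-}{\Delta^2}-n\bar\chi-\Delta_{\rm fin}.$$

The same bound holds for each value of the independent seed $h$. Hence the min-entropy of $w^0$ given $E$ and $h$ is at least $h_0$.

Given $k$, Bob's remaining announcements are equivalent to $Hw^0$ and $h\cdot w^0$. The first takes at most $2^{\ell_{\rm EC}}$ values. For the second, $|w^0_j|\le|y^0_j|/\Delta+1$ in each real coordinate, so on $\mathcal S$

$$|h\cdot w^0|\le2^rn(2+\sqrt{2B_+}/\Delta).$$

It therefore takes at most $2^{\ell_{\rm tag}}$ values. After both announcements, the min-entropy is at least $h_0-\ell_{\rm EC}-\ell_{\rm tag}$.

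By the choice of $q$, the map $w^0\mapsto(w^0+k)\bmod q$ is injective on $\mathcal S$. The leftover hash lemma [24] and Eq. (3) now show that the key obtained from $\tilde\rho^{\rm ok}$ is within $\epsilon_{\rm PA}/2$ of ideal. Returning to the actual state costs $\epsilon_{\rm red}/2$ for the real output and the same for the ideal output. Adding the probability $2^{-r}$ proves the security claim.

*Abort probability.* On $\mathcal E(T,\xi)$ with $\tau=\sqrt T$, the vector $y^0$ equals $\sqrt T\alpha$ plus independent Gaussian noise of variance $1+T\xi/2$ per mode, whatever $d$ is. The vector $u^0$ is uniform and independent of $(\alpha,y^0)$. Alice's decision is a function of $(\alpha,y^0,u^0,h)$, whose law does not depend on $d$. ∎

## Appendix B: Comparison with the renormalised rate

In the notation of Ref. [5], $\mathrm{SNR}=2\zeta^2$ and $\delta=2\zeta\varphi(\zeta)<1$. The moments obtained there are

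$$\frac{b_d+1}{b+1}=1+4\zeta^2\mathcal W(1-\mathcal W)-2\delta,\qquad
\varrho^2=(1-\delta)^2\frac{b+1}{b_d+1}.$$

These give Eq. (6). For a standard normal variable $X$, the indicator of $X>\zeta$ has variance $\mathcal W(1-\mathcal W)$ and covariance $\varphi(\zeta)$ with $X$. It is not an affine function of $X$, so the Cauchy–Schwarz inequality is strict and $\varrho<1$.

The information $I$ in Eq. (4) increases strictly with $c$. It therefore suffices to prove $\chi(a,b,\varrho c)\ge\chi(a,b,c)$.

Take an independent two-mode squeezed vacuum with arms of variance $b$. Mix one arm with Bob's mode on a beam splitter of transmissivity $\varrho^2$, and call the other arm $F$. Alice's mode and the first output have covariance entries $(a,b,\varrho c)$. They are purified by $E$, $F$ and the second output $B''$, which is thermal with variance $b$.

Heterodyning the two outputs gives a pair $(y',y'')$. This pair is a rotation of the pair $(y,y_F)$ obtained by heterodyning the two inputs. By data processing and the chain rule,

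$$\chi(a,b,\varrho c)=I(y';EFB'')\ge I(y';EF|y'')=I(y,y_F;EF)-I(y'';EF).$$

The first term on the right equals $\chi(a,b,c)+G(b)$, since the squeezed pair is independent and heterodyning one arm leaves $F$ pure. The second is at most $S(B'')=G(b)$ by the Holevo bound. ∎

## Appendix C: An inequality for Husimi functions

On $L$ modes, write $dz=d^{2L}z/\pi^L$ and $Q_X(z)=\langle z|X|z\rangle$.

**Lemma.** *For $x>0$ and finite-rank projectors $P,Z$ on $L$ modes,*

$$\int Q_P(\sqrt Tz)\,Q_Z(\sqrt{1-T}z)\,dz\le2^{Lc_x}(\operatorname{Tr}P)^{\mu_B}(\operatorname{Tr}Z)^{\mu_E},\tag{C1}$$

*where $c_x=g(x)-\mu_Bg(Tx)-\mu_Eg((1-T)x)$.*

*Proof.* De Palma [23] proved that, for a positive trace-class operator $X$ on one mode and $1\le p\le r$,

$$\|Q_X\|_r\le C_{p,r}\|X\|_p,\qquad
C_{p,r}=\sup_{0\le t<1}\frac{(1-t^p)^{1/p}}{[r(1-t)]^{1/r}}.\tag{C2}$$

Here $\|X\|_p$ is the Schatten norm, and $r$ now denotes a real exponent.

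*Extension to $L$ modes.* We show that Eq. (C2) holds with constant $C_{p,r}^L$. King [25] proved the corresponding multiplicativity for $p=2$. We use Petz's method of relative modular operators [26].

We may assume that $X$ has a photon-number cutoff. Truncation does not increase $\|X\|_p$, and Fatou's lemma then removes the cutoff. Write the truncated space as $\mathcal H_1\otimes\mathcal H_2$, where $\mathcal H_1$ is the first mode.

Let $\sigma$ be an invertible state on $\mathcal H_2$. The map $U:\phi\mapsto\phi\otimes\sigma^{1/2}$ is an isometry from $\mathcal H_1$ into $\mathcal H_1\otimes\mathcal B(\mathcal H_2)$, with the Hilbert–Schmidt inner product on the second factor. On that space, let $D$ act by left multiplication by $X^p$ and right multiplication by $\sigma^{-1}$. Then $D\ge0$ and

$$U^\dagger D^tU=\operatorname{Tr}_2[X^{pt}\sigma^{1-t}].$$

Operator concavity of the power $1/p$ gives $U^\dagger D^{1/p}U\le(U^\dagger DU)^{1/p}$. In other words,

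$$\operatorname{Tr}_2[X\sigma^{1-1/p}]\le\tilde X:=(\operatorname{Tr}_2X^p)^{1/p}.$$

Let $X_z=\langle z|X|z\rangle$ be the operator on $\mathcal H_2$ obtained by evaluating the first mode at $z$. Taking the supremum over $\sigma$ yields $\|X_z\|_p\le Q_{\tilde X}(z)$. By induction on $L$ and Eq. (C2),

$$\|Q_X\|_r^r\le C_{p,r}^{r(L-1)}\int\|X_z\|_p^r\,\frac{d^2z}{\pi}
\le C_{p,r}^{rL}\|\tilde X\|_p^r=C_{p,r}^{rL}\|X\|_p^r.$$

*Evaluation of the constant.* Take $p=1/\mu_\theta$ and $r=1/\theta$, so that $1<p<r$. The logarithmic derivative of the function in Eq. (C2) is

$$\frac1{1-t}\Big(\frac1r-\frac1{R(t)}\Big),\qquad
R(t)=\frac{1-t^p}{t^{p-1}(1-t)}=1+\frac{t^{1-p}-1}{1-t}.$$

Since $t^{1-p}$ is strictly convex, $R$ is strictly decreasing. A solution of $R(t)=r$ is therefore the global maximiser.

At $t=x/(x+1)$, the definition of $\mu_\theta$ gives $t^p=\theta x/(\theta x+1)$, and hence $R(t)=1/\theta=r$. Thus

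$$C_{p,r}=(\theta x+1)^{-\mu_\theta}[\theta(x+1)]^\theta.$$

Rescaling the integration variable gives

$$\Big(\int Q_P(\sqrt\theta z)^{1/\theta}dz\Big)^\theta
\le\big[(x+1)^\theta(\theta x+1)^{-\mu_\theta}\big]^L(\operatorname{Tr}P)^{\mu_\theta}.$$

We apply this to $P$ with $\theta=T$ and to $Z$ with $\theta=1-T$, and use Hölder's inequality. The logarithm of the resulting constant, per mode, is

$$\log(x+1)-\mu_B\log(Tx+1)-\mu_E\log((1-T)x+1).$$

This equals $c_x$, because $g(y)=\log(y+1)+yg'(y)$ and $\mu_\theta g'(\theta x)=g'(x)$. ∎

## Appendix D: Proof of Proposition 2

Take $J$ independent copies of the input. Write $\psi$ for the resulting pure state of Alice's memories and $L=nJ$ modes, and $\Psi$ for the output on $RBE$. Fix $\delta>0$. We first show that $\Psi$ is close to a vector whose $RB$ marginal is dominated by a multiple of a separable state.

### 1. A projector for Bob and a projector for Eve

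Finite energy implies finite entropy. There is therefore a typical projector $P$ on $B$, with $\operatorname{Tr}P\le2^{L(s_B+\delta)}$, that accepts $\Psi$ with probability tending to 1 as $J\to\infty$.

Define a positive operator on $E$ by

$$\Omega=\int Q_P(\sqrt Tz)\,|\sqrt{1-T}z\rangle\langle\sqrt{1-T}z|\,dz.$$

Its trace is $T^{-L}\operatorname{Tr}P$, which is finite. Set

$$\log\lambda=L\,[c_x+\mu_B(s_B+\delta)-(1-\mu_E)(s_E-\delta)],\tag{D1}$$

and let $Z$ be the finite-rank projector onto the eigenvalues of $\Omega$ above $\lambda$. By the lemma,

$$\lambda\operatorname{Tr}Z\le\operatorname{Tr}Z\Omega\le2^{Lc_x}(\operatorname{Tr}P)^{\mu_B}(\operatorname{Tr}Z)^{\mu_E}.$$

Since $\mu_E<1$, this implies $\operatorname{Tr}Z\le2^{L(s_E-\delta)}$.

Apart from a vanishing total weight, the eigenvalues of Eve's state are at most $2^{-L(s_E-\delta/2)}$, by the law of large numbers. Her state therefore has vanishing weight on $Z$. It follows that

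$$\Psi'=[P\otimes(\mathbb I-Z)]\Psi\quad\text{satisfies}\quad\|\Psi-\Psi'\|\to0.$$

### 2. Domination by a separable state

Let $\psi_z=\langle z|\psi\rangle$, a vector in $R$, so that $\int\|\psi_z\|^2dz=1$. Write

$$P|\sqrt Tz\rangle=Q_P(\sqrt Tz)^{1/2}\phi_z,\qquad\|\phi_z\|=1.$$

The coherent-state resolution of the identity gives, as a weak integral,

$$\Psi'=\int Q_P(\sqrt Tz)^{1/2}\;\psi_z\otimes\phi_z\otimes(\mathbb I-Z)|\sqrt{1-T}z\rangle\,dz.$$

Define the normalised separable state

$$\sigma_{RB}=\int|\psi_z\rangle\langle\psi_z|\otimes|\phi_z\rangle\langle\phi_z|\,dz.$$

For any vector $v$ in $RB$ and any unit vector $e$ in $E$, the Cauchy–Schwarz inequality gives

$$|\langle v\otimes e|\Psi'\rangle|^2
\le\langle v|\sigma|v\rangle\,\langle e|(\mathbb I-Z)\Omega(\mathbb I-Z)|e\rangle
\le\lambda\langle v|\sigma|v\rangle.$$

The supremum of the left side over $e$ is $\langle v|\operatorname{Tr}_E|\Psi'\rangle\langle\Psi'|\,|v\rangle$. Hence

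$$\operatorname{Tr}_E|\Psi'\rangle\langle\Psi'|\le\lambda\,\sigma_{RB}.\tag{D2}$$

### 3. The privacy test

We use the following standard facts [27,28]; see Refs. [10,20] for their infinite-dimensional form.

* A protocol producing an $\epsilon$-secure $\ell$-bit key can be implemented, keeping all local records, as a channel of local operations and classical communication whose output has root fidelity at least $1-\epsilon$ with a private state.
* The associated projector, called the privacy test, accepts this output with some probability $p_0\ge(1-\epsilon)^2\ge1-2\epsilon$.
* The tensor product of $j$ such tests is again a privacy test. It accepts any separable state with probability at most $2^{-j\ell}$.

Run the protocol and its test on each of the $J$ copies. Accept if at least $j=\lceil J(p_0-\delta)\rceil$ copies pass. By the law of large numbers, $\Psi$ is accepted with probability tending to 1, and so is $\Psi'$.

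The protocol preserves separability. A union bound over the subsets of $j$ copies therefore shows that $\sigma$ is accepted with probability at most $2^{J-j\ell}$. Equation (D2) now gives

$$1-o(1)\le\lambda\,2^{J-j\ell}.$$

Take logarithms, divide by $J$, and use Eq. (D1). Letting $J\to\infty$ and then $\delta\to0$, we obtain

$$(1-2\epsilon)\ell\le1+n\,[c_x+\mu_Bs_B-(1-\mu_E)s_E].$$

Substituting the value of $c_x$ gives Eq. (9). ∎
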